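\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\w}{\mathfrak w}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

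\title[Cartan type Lie algebras of infinite rank]{Classification of simple Harish-Chandra modules over the Cartan type Lie algebras of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple Harish-Chandra modules over the Lie algebras of polynomial vector fields of types $W$, $S$, $H$ and $K$ in countably many variables.
\end{abstract}

\maketitle

\noindent{\em Keywords:} Cartan type Lie algebra, infinite rank, weight module, tensor module, twisted localization

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66

\section{Introduction}

We write $\C,\Z,\Z_+,\N$ for the complex numbers, the integers, the nonnegative integers and the positive integers. ``Almost all'' means all but finitely many. Fix a nonempty, at most countable set $I$. Let $A$ be the polynomial algebra on a set $\X$ of variables, which is $\{x_i\}_{i\in I}$ in types $W$ and $S$, $\{x_i,y_i\}_{i\in I}$ in type $H$, and $\{x_i,y_i\}_{i\in I}\cup\{z\}$ in type $K$. Let $E$ be the derivation of $A$ that multiplies $z$ by $2$ and the other variables by $1$. For $f\in A$ put
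$$H_f=\sum_i\big(\p_{y_i}(f)\p_{x_i}-\p_{x_i}(f)\p_{y_i}\big),\quad K_f=(2f-E(f))\p_z+\p_z(f)E+H_f.$$
We denote by $\g$ one of the following Lie algebras of derivations of $A$:
\begin{itemize}
\item[$W$:] $\bigoplus_{i\in I}A\p_{x_i}$;
\item[$S$:] its subalgebra of fields with constant divergence, where $|I|\ge2$;
\item[$H$:] $\{H_f\mid f\in A\}\oplus\C E$;
\item[$K$:] $\{K_f\mid f\in A\}$.
\end{itemize}
If $I$ is infinite, we say that $\g$ has infinite rank. It is then the union of the corresponding algebras $\g(J)$ attached to the finite subsets $J\subset I$.

In finite rank, the representation theory of these algebras goes back to A. Rudakov \cite{R1,R2}. O. Mathieu \cite{M1} classified the simple Harish-Chandra modules over the vector fields on a line, and Y. Billig and V. Futorny \cite{BF} did so for tori. For affine space, I. Penkov and V. Serganova \cite{PS} described the supports of simple weight modules. Y. Xue and R. L\"u \cite{XL} found the simple bounded modules in type $W$, and D. Grantcharov and V. Serganova \cite{GS} completed the classification in that type. Type $S$ in finite rank is the subject of the recent preprint \cite{CD}.

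Less is known in infinite rank. D. Grantcharov and I. Penkov \cite{GP} classified the simple bounded modules over $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$. S. Sam, A. Snowden and P. Tosteson \cite{SST} studied polynomial representations in type $W$, and L. Calixto and C. Hoyt \cite{CH} studied a category of modules over the Grassmann analogue of this algebra. R. L\"u and Y. Xue \cite{LX} treated generalized Witt algebras, whose coefficients lie in a group algebra. In infinite rank all simple Harish-Chandra modules over those algebras have weight multiplicities at most one. To our knowledge, the simple Harish-Chandra modules have not been classified for any of the four algebras $\g$ of infinite rank.

We give this classification for all four types. The nontrivial modules form two families. One consists of multiplicity free modules of densities and occurs only in types $W$ and $S$. The other consists of subquotients of tensor modules that we call polarized, and their multiplicities are in general unbounded. Section 2 contains notation and known results. In Section 3 we construct the tensor modules. In Section 4 we classify the polarized modules, see Theorem \ref{pol}. There $I$ may be finite, because the finite rank case is needed afterwards. In Section 5 we determine the remaining modules, see Theorem \ref{nonpol}. In Section 6 we describe the parameters through modules over finite dimensional reductive Lie algebras and state the main result, Theorem \ref{main}. Our proofs use the differentiators and covers of \cite{BF}, and the twisted localization of \cite{M2}, which was applied to vector fields in \cite{GS}.

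\section{Preliminaries}

The eigenvalues of $\ad E$ define a grading $\g=\bigoplus_{k\ge-2}\g_k$. The algebra $\g_0$ is the finitary algebra $\gl_I$ in types $W,S$, and is the direct sum of a finitary symplectic algebra and $\C E$ in types $H,K$. The ideal $\g'=[\g,\g]$ is simple and has codimension at most one. In types $W,S$ we write $\p_i=\p_{x_i}$.

Let $\h$ consist of the elements of $\g$ that have every variable as an eigenvector. Let $\ve_u\in\h^*$ be the weight of $u\in\X$, and let $Q=\sum_u\Z\ve_u$. In types $H,K$ put $\bar x_i=y_i$ and $\bar y_i=x_i$, and call the sets $\{x_i,y_i\}$ and $\{z\}$ \emph{blocks}. The sum of the $\ve_u$ over a block is a weight $\delta$ that does not depend on the block. These equalities generate all linear relations among the $\ve_u$.

A \emph{Harish-Chandra module} is a module $M=\bigoplus_{\lambda\in\h^*}M_\lambda$ with finite dimensional weight spaces. Its set of weights is $\supp M$, and its restricted dual is $M^*$. A simple module is \emph{nontrivial} if $\g'M\ne0$, that is, if $\dim M>1$.

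We fix a space $\cE$, which is both an $A$-module and a $\g$-module, and a surjective $\g$-homomorphism $\pi:\cE\to\g'$.
\begin{itemize}
\item In type $W$, $\cE=\g$ and $\pi$ is the identity.
\item In type $S$, $\cE$ is the space of bivector fields, and $\pi(f\p_i\wedge\p_j)=\p_j(f)\p_i-\p_i(f)\p_j$.
\item In type $H$, $\cE=A$, $\pi(f)=H_f$, $H_f\cdot g=H_f(g)$ and $E\cdot g=E(g)-2g$.
\item In type $K$, $\cE=A$, $\pi(f)=K_f$ and $K_f\cdot g=K_f(g)-2\p_z(f)g$.
\end{itemize}
In all cases $X\cdot(f\xi)=X(f)\xi+f(X\cdot\xi)$ for $X\in\g$, $f\in A$, $\xi\in\cE$.

For $u\in\X$ put $e_k=\pi(u^{k+1}\xi_u)$, $k\ge-1$. Here $\xi_{x_i}=\p_i$ in type $W$, and $\xi_{x_i}=x_j\p_i\wedge\p_j$ with a fixed $j\ne i$ in type $S$. In types $H,K$ we take $\xi_{x_i}=y_i$, $\xi_{y_i}=-x_i$ and $\xi_z=\frac12$. Then
$$[e_k,e_l]=(l-k)e_{k+l},\quad e_k(u)=u^{k+1},\quad e_0\in\h.$$
So the $e_k$ span a copy $\w_u$ of the vector fields on a line. Write $D_u=e_{-1}$. We have $D_u=\p_u$, except that $D_{x_i}=\p_{x_i}+y_i\p_z$ and $D_{y_i}=\p_{y_i}-x_i\p_z$ in type $K$. The \emph{$u$-lines} of a weight module $M$ are the $\w_u$-modules $\bigoplus_{k\in\Z}M_{\lambda+k\ve_u}$. A line is bounded above (below) if the summands vanish for $k\gg0$ ($k\ll0$). Its simple subquotients are called its constituents.

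\begin{lemma}\label{W1}
\begin{itemize}
\item[(1)] {\rm(\cite{M1})} A nontrivial simple Harish-Chandra $\w_u$-module is a lowest weight module $\C[u](du)^\beta$ with $\beta\ne0$, a highest weight module dual to one of these, or a dense module $F(\alpha,\beta)=u^\alpha\C[u^{\pm1}](du)^\beta$ with $\alpha\notin\Z$, $\beta\ne1$.
\item[(2)] {\rm(\cite{BF}, \cite[Corollary 4.4 and its proof]{XL})} A weight $\w_u$-module with bounded multiplicities and support in one coset of $\Z$ has finite length. For all large $m$ it is killed by the elements
$$\Omega^{(m)}_k=\sum_{i=0}^m(-1)^i\binom mi e_{k-i}e_i,\qquad k>m.$$
\end{itemize}
\end{lemma}

The element $D=D_u$ is locally ad-nilpotent, so twisted localization \cite{M2} is defined. For $s\in\C$, the module $\cL_u^sM$ consists of the symbols $D^sv$ with $v\in M[D^{-1}]$, and
$$a\cdot D^sv=D^s\sum_{i\ge0}\binom{-s}{i}(\ad D)^i(a)D^{-i}v.$$
The functor $\cL_u^s$ is exact, depends only on $s+\Z$, and satisfies $\cL_u^s\cL_u^t=\cL_u^{s+t}$. For $w=u^\alpha(du)^\beta\in F(\alpha,\beta)$ and $k\ge0$ we have
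$$e_kD^nw=\big(\alpha-n+(k+1)\beta\big)(\alpha-n+1)\cdots(\alpha-n+k)\,D^{n-k}w,$$
first for $n\in\Z$ and then, by polynomiality, for $n\in\C$. Hence $\cL^s_uF(\alpha,\beta)$ contains a nonzero vector killed by almost all $e_k$ if and only if $s\in\alpha+\Z$. We call $\alpha+\Z$ the \emph{exponent} of $F(\alpha,\beta)$. The vector $D^{\alpha+1}w$ is a highest weight vector of weight $\beta-1\ne0$. Thus, for $\alpha\notin\Z$, the functor $\cL_u^{-\alpha}$ turns nontrivial simple highest weight modules into dense modules of exponent $\alpha$. It kills the trivial module.

The following reduction to finite rank is a variant of \cite[Lemma 2.2]{LX}. It holds equally for $\g_0$.

\begin{lemma}\label{local}
Let $v_1,\dots,v_r$ be nonzero weight vectors of a simple Harish-Chandra $\g$-module. For every large finite $J\subset I$ there is a simple Harish-Chandra $\g(J)$-subquotient in which all $v_i$ have nonzero images.
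\end{lemma}
\begin{proof}
For large $J$ all $v_i$ generate the same $\g(J)$-module. Distinct weights of this module have distinct restrictions to $\h\cap\g(J)$. Take any simple quotient of it.
\end{proof}

\section{Structure of tensor modules}

Let $\cD$ be the Weyl algebra generated by $A$ and all $\p_u$, and put $\theta_u=u\p_u$. The simple $\cD$-modules on which the $\theta_u$ are simultaneously diagonalizable are the modules $P=P(p)$, $p\in\C^\X$, see \cite{FGM}. Here $P(p)$ is the restricted tensor product, with respect to the vectors $u^{p_u}$, of the modules
$$\C[u]\ \ (p_u\in\Z_+),\qquad \C[u^{\pm1}]/\C[u]\ \ (p_u\in-\N),\qquad u^{p_u}\C[u^{\pm1}]\ \ (p_u\notin\Z).$$
We say that $u$ has \emph{sign} $+$, $-$ or $0$ for $P$ in these three cases. The joint eigenspaces of the $\theta_u$ are one dimensional. We call $P$ \emph{polarized} if $p_u\in\{0,-1\}$ for almost all $u$.

If $I$ is infinite, then $E\notin\cD$. In types $H,K$ we then let $E$ act on $P$ as a grading operator, which is unique up to an additive constant. In all cases $\g$ acts on $P$.

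Let $V$ be a simple weight $\g_0$-module. We call $(P,V)$ \emph{admissible} if $P\otimes V$ has finite dimensional $\h$-weight spaces. Pairs are taken up to isomorphism. In types $H,K$ of infinite rank we also identify pairs that differ by adding a constant to $E$ on $P$ and subtracting it on $V$. This does not change the module defined below.

Following \cite{Sh,LLZ}, put $\rho(X)=X\otimes1+\sigma(X)$ for $X\in\g$. In types $W,S$ we define $\sigma$ by
$$\sigma\Big(\sum_jf_j\p_j\Big)=\sum_{i,j}\p_i(f_j)\otimes x_i\p_j.$$
In types $H,K$ we define $\sigma(E)=1\otimes E$ and
$$\sigma(\pi(f))=\p_z(f)\otimes E+\frac14\sum_{u,v\ne z}(\nabla_u\nabla_v+\nabla_v\nabla_u)(f)\otimes\pi(uv).$$
Here $\nabla_{x_i}=\p_{x_i}-y_i\p_z$ and $\nabla_{y_i}=\p_{y_i}+x_i\p_z$, and $\p_z=0$ in type $H$.

\begin{lemma}
If $(P,V)$ is admissible, then $\rho$ makes $P\otimes V$ a $\g$-module $T(P,V)$. Moreover $\rho(D_u)=D_u\otimes1$, and $\rho(X)=X\otimes1+1\otimes X$ for $X\in\g_0$.
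\end{lemma}
\begin{proof}
Let $I$ be finite, and put $\nabla_u=\p_u$ in types $W,S$. The algebra $\g$ preserves the distribution spanned by the $\nabla_u$, and $\sigma(X)\in A\otimes\g_0$ is the matrix of $\ad X$ in this frame. The Jacobi identity gives
\begin{equation}\label{cocycle}
\sigma([X,Y])=X(\sigma(Y))-Y(\sigma(X))+[\sigma(X),\sigma(Y)],
\end{equation}
so $\rho$ is a homomorphism. The same formula holds for infinite $I$ in types $W,S,H$, where all sums are finite.

In type $K$, $\sigma(X)$ is a formal sum $\sum_a a\otimes k_a$ over monomials $a$, with $k_a\in\g_0$. If $X\in\g(J)$, it reduces to the finite rank expression when the variables indexed by $I\setminus J$ are set to zero. So \eqref{cocycle} holds coefficientwise. If $X$ is a root vector, the terms $a\otimes k_a$ all have the weight of $X$, and they shift the eigenvalues of the $\theta_u$ in pairwise different ways. By admissibility, almost all of them kill a given vector. Hence \eqref{cocycle} holds on $P\otimes V$. The last statement is immediate.
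\end{proof}

Let $\mathfrak d$ be the kernel of the multiplication map $A\otimes A\to A$. A \emph{differentiator} is an element $\sum\pi(\xi_i)\pi(\xi_i')\in U(\g)$ with $\sum\xi_i\otimes\xi'_i\in\mathfrak d^6(\cE\otimes\cE)$.

\begin{lemma}\label{diff}
If $I$ is finite, then all differentiators kill $T(P,V)$.
\end{lemma}
\begin{proof}
For fixed $\xi$, the operator $\rho(\pi(f\xi))$ has order at most one and involves derivatives of $f$ of order at most two. So
$$\rho(\pi(f\xi))\rho(\pi(g\xi'))=\sum_{|a|+|b|\le5}\p^a(f)\p^b(g)R_{a,b}$$
with operators $R_{a,b}$ independent of $f$ and $g$. Each map $f\otimes g\mapsto\p^a(f)\p^b(g)$ in this sum vanishes on $\mathfrak d^6$.
\end{proof}

Let $\mathcal R$ be the set of the $x_i\p_j$, $i\ne j$, in types $W,S$, and of the $\pi(u^2)$, $u\ne z$, in types $H,K$. We call $V$ \emph{exceptional} if $Y^2V=0$ for all $Y\in\mathcal R$. In that case the corresponding coroots have only the eigenvalues $0,\pm1$ on $V$. For types $W$ and $S$ in finite rank, compare the next lemma with \cite{LLZ,HL}.

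\begin{lemma}\label{simple}
If $(P,V)$ is admissible and $V$ is not exceptional, then $T(P,V)$ is simple.
\end{lemma}
\begin{proof}
Let $Y\in\mathcal R$ and $f\in A$. If $Y=x_i\p_j$, put $(x,\xi,d)=(x_i,\p_j,1)$ in type $W$ and $(x,\xi,d)=(x_i,\p_j\wedge\p_i,2)$ in type $S$. If $Y=\pi(u^2)$, put $(x,\xi,d)=(u,1,2)$. Then $x^{-n}\rho(\pi(x^nf\xi))$ is a polynomial in $n$ with leading term $c\,n^dx^{-d}f\otimes Y$, where $c\ne0$. Its coefficients commute with $x$, except possibly the constant one when $d=2$, and that one has order at most one. Hence
$$\rho(\pi(x^{2d-r}f\xi))\,\rho(\pi(x^r\xi))$$
is a polynomial in $r$ with leading term $\pm c^2r^{2d}f\otimes Y^2$. Taking the finite difference of order $2d$ gives $f\otimes Y^2\in\rho(U(\g))$. Commuting with $\rho(\g_0)$, we get $A\otimes\mathcal J\subset\rho(U(\g))$, where $\mathcal J\subset U(\g_0)$ is the $\ad\g_0$-module generated by all $Y^2$.

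The vectors of $V$ killed by $\mathcal J$ form a proper submodule, which is therefore zero. Let $T_1$ be a nonzero submodule of $T(P,V)$, and put $T_2=\{t\mid At\subset T_1\}$. Then $T_2\supset(1\otimes\mathcal J)T_1\ne0$, and $T_2$ is stable under $A$ and $\g$, hence under $\cD$. So $T_2=P\otimes V_2$ for a nonzero $\g_0$-submodule $V_2$, and $T_1=T(P,V)$.
\end{proof}

In types $W,S$, let $\C_\beta$ be the one dimensional $\g_0$-module given by $\beta$ times the trace. Then $X$ acts on $T(P,\C_\beta)=P$ as $X+\beta\dv X$. The weight spaces are one dimensional, and
\begin{equation}\label{dual}
T(P(p),\C_\beta)^*\cong T(P(p^*),\C_{1-\beta}),\qquad p^*_u=-1-p_u .
\end{equation}

\begin{lemma}\label{density}
If $P$ is not polarized, then $T(P,\C_\beta)$ is simple, and it determines $P$ and $\beta$.
\end{lemma}
\begin{proof}
Let $f\in A$, and let $v$ be a vector with $\theta_{x_i}v=q_iv$ for all $i$. Choose $j\ne k$ such that $x_j,x_k$ do not occur in $f$ and $q_j,q_k\notin\{0,-1\}$. Then
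$$\rho(fx_j\p_k)\rho(x_k\p_j)v=q_j(q_k+1)fv.$$
Apply this formula to $f$ and to $1$. It shows that submodules, and isomorphisms between such modules, respect the action of $A$. So they respect the action of $\cD$, and both claims follow.
\end{proof}

We shall need the following condition on signs. It is empty in types $W,S$.
\begin{itemize}
\item[$(*)$] There are no two different blocks such that the first has no variable of sign $-$ and the second has no variable of sign $+$.
\end{itemize}
Let $P=P(p)$ be polarized, and let $\X^0$ be its finite set of variables of sign $0$. Put $P'=P(p')$, where $p'_u=0$ if $u$ has sign $+$, and $p'_u=-1$ otherwise. Let $\one\in P'$ be the product of all $u^{p'_u}$.

\begin{lemma}\label{star}
If $P$ is polarized and has finite dimensional $\h$-weight spaces, then its signs satisfy $(*)$. For any polarized $P$ whose signs satisfy $(*)$, the following hold.
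\begin{itemize}
\item[(1)] The weights $\ve_u$, $u\in\X^0$, are linearly independent. For distinct $u,v\in\X^0$ we have $D_u(v)=0$ and $[D_u,D_v]=0$.
\item[(2)] $P\cong\cL^{-p}P'$, where $\cL^{-p}=\prod_{u\in\X^0}\cL_u^{-p_u}$. The signs of $P'$ satisfy $(*)$.
\item[(3)] If $(P,V)$ is admissible, then so is $(P',V)$, and $T(P,V)\cong\cL^{-p}T(P',V)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $(*)$ fails. Multiply the variables of the first block by the partial derivatives of the second. The result is an injective operator of weight zero that shifts the eigenvalues of the $\theta_u$. So the weight spaces are infinite dimensional.

Now assume $(*)$. At most one block lies in $\X^0$, which gives the linear independence. In type $K$, $(*)$ also implies that either $\X^0=\{z\}$, or $\X^0$ contains neither $z$ nor a whole pair. This proves (1).

Statement (2) is clear if $D_u=\p_u$ for all $u\in\X^0$. In type $K$ let $z\ne u\in\X^0$. By $(*)$, either $\bar u$ has sign $-$ or $z$ has sign $+$. So $D_u-\p_u=\pm\bar u\p_z$ is locally nilpotent, and it commutes with $\p_u$. The binomial series for $D_u^s$ then identifies the twisted localizations with respect to $D_u$ and $\p_u$. Finally, (3) follows from (2) and $\rho(D_u)=D_u\otimes1$.
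\end{proof}

\section{Classification of polarized modules}

Up to Proposition \ref{top}, $M$ is a nontrivial simple Harish-Chandra $\g$-module.

\begin{lemma}\label{sign}
For each $u\in\X$ exactly one of the following holds:
\begin{itemize}
\item[$(+)$] the $u$-lines are bounded below and $D_u$ is surjective;
\item[$(-)$] the $u$-lines are bounded above and $D_u$ is injective;
\item[$(0)$] $D_u$ is bijective.
\end{itemize}
\end{lemma}
\begin{proof}
Since $D_u$ is locally ad-nilpotent, it is injective or locally nilpotent on $M$, and likewise on $M^*$. It is injective on $M^*$ if and only if it is surjective on $M$.

Suppose $D_u$ is locally nilpotent on $M$. Then the nontrivial constituents of the $u$-lines are lowest weight modules. If the line through $\lambda$ were unbounded below, infinitely many of its constituents would have the weight $\lambda$. So the lines are bounded below.

If $D_u$ were locally nilpotent on both $M$ and $M^*$, all $u$-lines would be finite dimensional. Then $\w_u$, and with it $\g'$, would act by zero. The three remaining possibilities are those listed.
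\end{proof}

We call $+$, $-$ or $0$ the \emph{sign} of $u$ for $M$. Duality interchanges $+$ and $-$. Let $\cC$ be the set of finitely supported $c\in\Z^\X$ with $c_u\ge0$ for $u$ of sign $+$ and $c_u\le0$ for $u$ of sign $-$. Put $\ve(c)=\sum c_u\ve_u$. By Lemma \ref{sign},
\begin{equation}\label{cone}
\supp M+\ve(\cC)\subset\supp M.
\end{equation}
We call $M$ \emph{polarized} if, for each $\lambda\in\supp M$, only finitely many $u$ have both $\lambda+\ve_u$ and $\lambda-\ve_u$ in $\supp M$. This is automatic for finite $I$. A polarized module has only finitely many variables of sign $0$.

\begin{lemma}\label{finite}
Let $M$ be polarized and $\lambda\in\h^*$. The vectors $c\in\cC$ with $\lambda-\ve(c)\in\supp M$ have only finitely many restrictions to the variables of nonzero sign.
\end{lemma}
\begin{proof}
Let $u$ have nonzero sign and $c_u\ne0$. By \eqref{cone}, the weights $\lambda$, $\lambda-c_u\ve_u$ and $\lambda\pm\ve_u$ lie in $\supp M$. So there are finitely many such $u$, and $c_u$ is bounded by Lemma \ref{sign}.
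\end{proof}

\begin{lemma}\label{loc}
Let $u$ have sign $0$ for $M$.
\begin{itemize}
\item[(1)] There is $\alpha\notin\Z$ such that all constituents of the $u$-lines are dense of exponent $\alpha$. The module $\cL_u^\alpha M$ has a unique simple submodule $M'$. It is nontrivial, $u$ has sign $-$ for it, and $M\cong\cL_u^{-\alpha}M'$.
\item[(2)] Variables of nonzero sign keep their sign in $M'$, and $M'$ is polarized if $M$ is. A variable $u'\ne u$ of sign $0$ with $D_u(u')=0$ and $[D_u,D_{u'}]=0$ keeps the sign $0$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a vector $v$ \emph{$u$-smooth} if, for every $\xi\in\cE$, we have $\pi(u^k\xi)v=0$ for $k\gg0$. The $u$-smooth vectors form a submodule, because
$$[X,\pi(u^k\xi)]=\pi\big(ku^{k-1}X(u)\xi+u^kX\cdot\xi\big).$$

(1) The $u$-lines have bounded multiplicities, so Lemma \ref{W1}(2) applies to them. A simple submodule of a line is a nontrivial highest weight module or a dense module. Hence, for some $\alpha\in\C$, the module $M_1=\cL_u^\alpha M$ contains a weight vector $v\ne0$ with $e_kv=0$ for $k\ge1$ and $e_0v=cv$, $c\ne0$. We claim that $v$ is $u$-smooth.

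Let $\xi\in\cE$ be a weight vector with $e_0\cdot\xi=\kappa\xi$. For $k\ge0$ we have $e_k\cdot\xi=u^kq(k)$, where $q$ is a polynomial with coefficients in $\cE[u^{-1}]$ and $q(0)=\kappa\xi$. It follows that $u^{-k}e_{k-i}\cdot e_i\cdot\xi$ is a polynomial in $k$ and $i$. So $\Omega_k^{(m)}\cdot\xi=0$ for all large $m$ and $k>m$. Choose $m$ so large that these elements also kill the line containing $\pi(\xi)v$. Then
$$0=\Omega^{(m)}_k\pi(\xi)v=\pi(\Omega_k^{(m)}\cdot\xi)v+\pi(e_k\cdot\xi)e_0v=c\,\pi(e_k\cdot\xi)v.$$
Thus $\pi(e_k\cdot\xi)v=0$ for $k\gg0$, and this holds for every weight vector $\xi$. Next,
$$e_{k-l}\cdot(u^l\xi)=u^k\big(l\xi+q(k-l)\big).$$
The right side is a polynomial in $l$ whose degree is at most some $d$ independent of $k$. Its value $(k+\kappa)u^k\xi$ at $l=k$ is therefore a linear combination of its values at $l=0,\dots,d$. Hence $\pi(u^k\xi)v=0$ for $k\gg0$, as claimed.

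So the submodule $M_2\subset M_1$ of $u$-smooth vectors is nonzero. Its $u$-lines have finite length and have no dense or nontrivial lowest weight constituents. So they are bounded above. In particular $M_2\ne M_1$, which forces $\alpha\notin\Z$.

The module $M_1$ is simple over $U(\g)[D_u^{-1}]$. So every nonzero submodule contains $D_u^nw$ for each $w\in M_1$ and all large $n$. Thus any two nonzero submodules meet inside each nonzero $u$-line. Since the lines have finite length, the intersection $M'$ of all nonzero submodules is nonzero. It is simple, lies in $M_2$, and satisfies $M'[D_u^{-1}]=M_1$. The other statements follow from exactness of $\cL_u^{-\alpha}$ and its effect on highest weight modules.

(2) The first sentence holds because $\supp M'\subset\supp M-\alpha\ve_u$. The operator $D_{u'}$ is bijective on $M_1$, so $u'$ has sign $0$ or $-$ for $M'$. In the second case all vectors of $M'$ are $u'$-smooth. If $D_u^r\cdot\xi=0$, then
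$$D_u^r\,\pi(u'^k\xi)w=\sum_{j<r}\binom rj\pi(u'^kD_u^j\cdot\xi)\,D_u^{r-j}w .$$
So $w\in M_1$ is $u'$-smooth whenever $D_uw$ is. Then all of $M_1$ is $u'$-smooth, and its $u'$-lines are bounded above. This contradicts the bijectivity of $D_{u'}$.
\end{proof}

\begin{corollary}\label{Mstar}
The signs of $M$ satisfy $(*)$.
\end{corollary}
\begin{proof}
Suppose two blocks violate $(*)$. By \eqref{cone}, $\supp M$ is stable under $\pm\delta$, and then all variables of both blocks have sign $0$. In type $K$ the variable $z$ also has sign $0$, so we may assume that one of the blocks is $\{z\}$, and we put $u=z$. In type $H$ let $u$ be any variable of the two blocks. By Lemma \ref{loc}(2), the other variables of these blocks have sign $0$ for $M'$. Then $\supp M'$ is stable under $\pm\ve_u$, contrary to Lemma \ref{loc}(1).
\end{proof}

Suppose we are given signs that satisfy $(*)$, none of which is $0$. We define a homomorphism $\ell=(\ell_1,\ell_2):Q\to\Z^2$, where $\Z^2$ is ordered lexicographically.
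\begin{itemize}
\item In types $W,S$, put $\ell(\ve_u)=(1,0)$ for sign $+$ and $\ell(\ve_u)=(0,-1)$ for sign $-$.
\item In types $H,K$, suppose first that every block contains a variable of sign $+$. If $u$ has sign $-$, put $\ell(\ve_u)=(0,-1)$ and $\ell(\ve_{\bar u})=(2,1)$. If $u$ and $\bar u$ both have sign $+$, put $\ell(\ve_u)=(1,0)$. Put $\ell(\ve_z)=(2,0)$.
\item Otherwise the previous rule applies to the opposite signs, by $(*)$. We take the negative of the resulting homomorphism.
\end{itemize}
Thus $\ell(\ve_u)$ has the same sign as $u$. Write $\g=\g^-\oplus\g^0\oplus\g^+$ according to the sign of $\ell$. Inspection of monomials shows that $\g^0\subset\g_0$ and that
\begin{equation}\label{roots}
\text{each root of $\g_0\cap\g^+$ is $\ve_u-\ve_v$, with $u$ of sign $+$ and $v$ of sign $-$.}
\end{equation}
If $\ell$ attains a minimum on the support of a module $N$, then the \emph{top} $N^\tp$ is the sum of the corresponding weight spaces. By the PBW theorem, taking the top is a bijection from simple weight $\g$-modules that have a top to simple weight $\g^0$-modules. The same holds with $\g_0$ in place of $\g$.

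\begin{proposition}\label{top}
If $M$ is polarized and has no variable of sign $0$, then $M$ has a top.
\end{proposition}
\begin{proof}
By duality we may assume that $\ell$ is given by one of the first two rules. By Lemma \ref{finite} there is $\lambda\in\supp M$ with $\lambda-\ve_u\notin\supp M$ for all $u$ of sign $+$.

Every root $\gamma$ of $\g$ with $\ell_1(\gamma)<0$ is the sum of $-\ve_u$, for some $u$ of sign $+$, and of weights of variables of sign $-$. This is clear in types $W,S$. In types $H,K$ the root vector is $\pi(f)$ or $\pi(fv)$, where $f$ is a monomial in variables of sign $-$, and $v,\bar v$ have sign $+$. For $\pi(fv)$ take $u=\bar v$. For $\pi(f)$ take $u=z$ in type $K$, and $u=\bar a$ for a variable $a$ dividing $f$ in type $H$.

By \eqref{cone}, $\lambda+\gamma\notin\supp M$ for all these roots. By the PBW theorem $\ell_1$ is minimal at $\lambda$. The sum $M^1$ of the weight spaces where $\ell_1$ is minimal is a simple module over the subalgebra $\mathfrak l$ on which $\ell_1=0$.

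The part of $\mathfrak l$ with $\ell_2>0$ is spanned by the $D_a$ with $a$ of sign $-$. Lemma \ref{finite} gives $\mu\in\supp M^1$ with $\mu+\ve_a\notin\supp M$ for all such $a$. So these $D_a$ kill the weight space of weight $-\mu$ in the simple $\mathfrak l$-module $(M^1)^*$. Hence $\ell_2$ is minimal on $\supp M^1$ at $\mu$.
\end{proof}

Let $(P,V)$ be admissible with $P$ polarized, and define $\ell$ by the signs of $P'$. We claim that $V$ has a top. Fix $\mu\in\supp V$. Since $(P',V)$ is admissible, only finitely many $\mu'\in\supp V$ have the property that $\mu-\mu'$ plus the weight of $\one$ is a weight of $P'$. Choose among them one with minimal $\ell$. By \eqref{roots}, $\g_0\cap\g^-$ kills $V_{\mu'}$, which proves the claim.

Hence $T(P',V)$ has the top $\one\otimes V^\tp$, which is a simple $\g^0$-module. Let $L(P',V)$ be the simple subquotient with this top. We call $(P,V)$ \emph{degenerate} if $\one\otimes V^\tp$ is the restriction of a one dimensional $\g$-module. For nondegenerate pairs we put
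$$L(P,V)=\cL^{-p}L(P',V).$$
This is a subquotient of $T(P,V)$ by Lemma \ref{star}(3).

\begin{theorem}\label{pol}
The map $(P,V)\mapsto L(P,V)$ is a bijection from nondegenerate admissible pairs with $P$ polarized to isomorphism classes of nontrivial simple polarized Harish-Chandra modules.
\end{theorem}
\begin{proof}
\emph{Step 1: the map is well defined and injective.} Put $T=T(P,V)$, and let $k>0$. If $u$ has sign $+$ for $P$ and $\lambda-k\ve_u\in\supp T$, then $\theta_u$ has an eigenvalue $\ge k$ on $T_\lambda$. If $u$ has sign $-$ and $\lambda+k\ve_u\in\supp T$, then $\theta_u$ has an eigenvalue $<-k$ there. Since $P$ is polarized and $\dim T_\lambda<\infty$, this happens for only finitely many $(u,k)$. So every nontrivial simple subquotient of $T$ is polarized, and the variables outside $\X^0$ have the same signs for it as for $P$.

Let $u\in\X^0$. Then $T$ is obtained by $\cL_u^{-p_u}$ from a tensor module in which $u$ has sign $-$. So all constituents of the $u$-lines of $T$ are dense of exponent $p_u$, and $D_u$ is bijective on every subquotient of $T$.

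The $D_u$ with $u\in\X^0$ are injective on $L(P',V)$. Hence $L=L(P,V)$ is nonzero and is simple over the localization of $U(\g)$ at these elements. By the previous paragraph it is a nontrivial simple $\g$-module. It determines all signs and the classes $p_u+\Z$, hence $P$. It also determines $L(P',V)$, which is the unique simple submodule of $\cL^pL$. The top of this module determines $V$.

\emph{Step 2: the pair attached to $M$.} Let $M$ be nontrivial, simple and polarized. By Corollary \ref{Mstar} and Lemma \ref{star}(1), we can apply Lemma \ref{loc} successively to all variables of sign $0$. We obtain a polarized module $P=P(p)$ with the signs of $M$, and a simple polarized module $M'$ with the signs of $P'$, such that $M\cong\cL^{-p}M'$. By Proposition \ref{top}, $M'$ has a top. Let $V$ be the simple $\g_0$-module with $\one\otimes V^\tp\cong M'^{\,\tp}$. It remains to prove that $(P,V)$ is admissible, for then $M\cong L(P,V)$.

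\emph{Step 3: admissibility.} Put $Q^0=\sum_{u\in\X^0}\Z\ve_u$. We first prove admissibility under the assumption
\begin{equation}\label{coset}
\text{each coset of $Q^0$ contains only finitely many weights of $V^\tp$.}
\end{equation}
The space $P'\otimes V$ is spanned by vectors $m\otimes Y_1\cdots Y_rn$. Here $m$ is the monomial obtained from $\one$ by shifting the exponents by some $c\in\cC$, and $n$ runs through a weight basis of $V^\tp$. The $Y_i$ are chosen from a basis of root vectors, with roots $\ve_{u_i}-\ve_{v_i}$ as in \eqref{roots}.

Fix $\lambda$, and consider the spanning vectors with weight in $\lambda+Q^0$. Let $c'\in\cC$ be obtained from $c$ by adding $1$ in each place $u_i$ and $-1$ in each place $v_i$. Then $\lambda-\ve(c')$ lies in $\supp M'+Q^0$, which is contained in a fixed translate of $\supp M$. By Lemma \ref{finite}, there are finitely many possibilities for $c'$ outside $\X^0$. No cancellation occurs in forming $c'$, and $\X^0$ is finite. So there are finitely many possibilities for $Y_1,\dots,Y_r$ and for $c$ outside $\X^0$. By \eqref{coset} there are then finitely many possibilities for $n$. The total weight determines the rest of $c$, by Lemma \ref{star}(1).

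Thus the multiplicities of $P'\otimes V$ are bounded on $\lambda+Q^0$. Each weight space of $P\otimes V=(\cL^{-p}P')\otimes V$ is a directed union of copies of weight spaces of $P'\otimes V$ whose weights lie in one coset of $Q^0$. So $(P,V)$ is admissible.

Condition \eqref{coset} is trivial if $\X^0$ is empty. Applying the above to $M'$, we see that $(P',V)$ is always admissible. Condition \eqref{coset} also holds if $V$ is exceptional, since the coroots attached to $\mathcal R$ are then bounded on $\supp V$. Finally, if $V$ is not exceptional, then $M'\cong T(P',V)$ by Lemma \ref{simple}. So $P\otimes V$ has the same weight multiplicities as $\cL^{-p}M'\cong M$, and $(P,V)$ is again admissible.
\end{proof}

\begin{corollary}\label{kill}
For any $I$, all differentiators kill every simple Harish-Chandra module.
\end{corollary}
\begin{proof}
For finite $I$ this follows from Theorem \ref{pol} and Lemma \ref{diff}. In general, suppose $\omega v\ne0$ for a differentiator $\omega$ and a vector $v$, both homogeneous. Lemma \ref{local}, applied to $v$ and $\omega v$, gives a contradiction with the finite rank case.
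\end{proof}

\section{Classification of modules that are not polarized}

From now on $I$ is infinite. Let $B\subset A$ be the polynomial algebra on the variables other than $z$. Put $\cE_B=B$ in type $K$ and $\cE_B=\cE$ otherwise, and let $\f=\pi(\cE_B)+\h$. Thus $\f=\g$ except in type $K$. The algebra $\f$ preserves $B$, so we can form the smash product $B\#U(\f)$.

Let $N$ be a simple $\f$-subquotient of a simple Harish-Chandra $\g$-module, and assume $\pi(\cE_B)N\ne0$. Lemma \ref{sign} holds for $N$ and $u\ne z$ with the same proof, since $\w_u$ generates $\pi(\cE_B)$ as an ideal. Call $u\ne z$ \emph{rising} if $D_u$ is surjective on $N$.

\begin{lemma}\label{cover}
There is a simple $B\#U(\f)$-module $T$ that contains $N$ and has the following properties.
\begin{itemize}
\item[(1)] For each monomial $a\in B$ we have $aN\subset\sum bN$, where $b$ runs through the divisors of $a$ of degree at most $5$.
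\item[(2)] Every rising variable acts injectively on $T$.
\item[(3)] There are scalars $q_u$ such that, on any given finite dimensional subspace of $T$, the operator $uD_u$ acts as $q_u$ for almost all rising $u$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the homomorphism of $B\#U(\f)$-modules
$$B\otimes N\to\Hom_\C(\cE_B,N),\qquad f\otimes v\mapsto\big(\xi\mapsto\pi(f\xi)v\big).$$
Its image is nonzero and is generated by the image of $1\otimes v$, for any nonzero $v\in N$. Let $T$ be a simple quotient of this image. Then $N$ embeds in $T$, and $T=BN$.

(1) Let $a=u_1\cdots u_r$ with $r\ge6$, and write $\prod_i(u_i\otimes1-1\otimes u_i)=\sum a'\otimes a''$. By Corollary \ref{kill}, $\sum a'\,\pi(a''\xi)v=0$ in $T$ for all $\xi\in\cE_B$ and $v\in N$. Since $N=\pi(\cE_B)N$, we get $aN\subset\sum bN$ over the proper divisors $b$ of $a$. Now use induction on $r$.

(2) The vectors killed by a power of $u$ form a submodule. If it equals $T$, then $[D_u,u]=1$ gives $T=\bigoplus_kD_u^k\ker u$. Hence $\bigcap_kD_u^kT=0$, which is impossible when $D_uN=N$.

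(3) Each element of $B\#U(\f)$ commutes with $uD_u$ for almost all $u$. So it suffices to show that a fixed nonzero $v\in N_\lambda$ is an eigenvector of $uD_u$ for almost all rising $u$. Suppose not.

Let $w_1,\dots,w_r\in T$ be linearly independent. Since $T$ is simple of countable dimension, its endomorphisms are scalars. The density theorem gives $b_s\in B\#U(\f)$ with $b_sw_t=\delta_{st}v$. There are infinitely many rising $u$ such that $uD_u$ commutes with all $b_s$ and $uD_uv\notin\C v$. For such $u$ the $2r$ vectors $w_t$, $uD_uw_t$ are linearly independent, as we see by applying the $b_s$.

By induction we find rising variables $u_1,\dots,u_k$, with distinct indices in $I$, such that the $2^k$ vectors
$$\prod_{i\in S}u_i\prod_{i\in S}D_{u_i}\,v,\qquad S\subset\{1,\dots,k\},$$
are linearly independent. By (1) they lie in the sum of the spaces $\prod_{i\in S}u_i\cdot N_{\lambda-\sum_{i\in S}\ve_{u_i}}$ with $|S|\le5$. Each of these has dimension at most $\dim N_\lambda$, because the $D_{u_i}$ are surjective. So $2^k\le(k+1)^5\dim N_\lambda$ for all $k$, which is false.
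\end{proof}

\begin{lemma}\label{HK}
In types $H,K$, for each $\lambda$ we have $D_uN_\lambda=0$ for almost all rising $u$.
\end{lemma}
\begin{proof}
Put $c=\p_z\in\f$ in type $K$ and $c=0$ in type $H$. Let $D'=D_{\bar u}\pm2uc$, with the sign chosen so that $[D',D_u]=0$. Then $[D',u]=0$ and $[D',\bar u]=1$. For almost all rising $u$ and all $v\in N_\lambda$, Lemma \ref{cover}(3) gives
$$D'D_uv=D_{\bar u}D_uv\pm2q_ucv\in N_{\lambda-\delta}.$$
The operator $uD_u$ acts on the left side as $q_u-1$ and on $N_{\lambda-\delta}$ as $q_u$. Hence $D'D_uN_\lambda=0$ for almost all rising $u$.

Suppose $cN\ne0$. Then $c$ is injective on $T$, since its kernel is a submodule. Let $w\in N$ be a nonzero weight vector with $D'w=0$, where $u$ is rising. The vectors $(cu\bar u)^kw$ are nonzero, because $D'^k(cu\bar u)^kw=k!(cu)^kw$. They have the distinct eigenvalues $k$ for $\bar uD'$, and they all have the same weight. But they lie in $\C[u,\bar u]N$, whose weight spaces are finite dimensional by Lemma \ref{cover}(1). So no such $w$ exists, and the lemma follows.

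Suppose $cN=0$. Then $D_{\bar u}D_uN_\lambda=0$ for almost all rising $u$. This suffices when $D_{\bar u}$ is injective. Otherwise $D_{\bar u}$ is surjective, and we get $N_{\lambda-\delta}=0$. If there were infinitely many rising $u$ of the second kind, this would hold for every $\lambda$, which is absurd.
\end{proof}

\begin{theorem}\label{nonpol}
Let $M$ be a nontrivial simple Harish-Chandra module that is not polarized. Then $\g$ is of type $W$ or $S$, and $M\cong T(P,\C_\beta)$ with $P$ not polarized.
\end{theorem}
\begin{proof}
In view of \eqref{dual} we may replace $M$ by $M^*$. So we may assume that, for some $\lambda$, infinitely many $u\ne z$ of sign $+$ or $0$ satisfy $\lambda-\ve_u\in\supp M$.

Let $\g$ be of type $H$ or $K$. For each such $u$ choose a simple $\f$-subquotient $N(u)$ with the weight $\lambda-\ve_u$. With at most one exception this weight is nonzero on $\h\cap\pi(\cE_B)$, so that $\pi(\cE_B)N(u)\ne0$. By Lemmas \ref{sign} and \ref{loc}, no constituent of a $u$-line of $M$ is a nontrivial highest weight module. Hence $u$ is rising for $N(u)$, and $D_uN(u)_\lambda\ne0$. Only finitely many isomorphism classes of simple subquotients have the weight $\lambda$. So one class occurs for infinitely many $u$, contrary to Lemma \ref{HK}.

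Thus $\g$ is of type $W$ or $S$. Apply Lemma \ref{cover} to $N=M$, and write $D_j,q_j,\ve_j$ for $D_{x_j},q_{x_j},\ve_{x_j}$. Let $G$ be the set of $j$ such that $x_j$ is rising and $q_j\ne0$. By Lemma \ref{cover}(2),(3) and the choice of $\lambda$, the set $G$ is infinite. The elements
$$F_{ij}=(x_i\p_j)-x_i\cdot D_j\in A\#U(\g)$$
commute with $A$ and with all $D_k$, and they satisfy the commutation relations of matrix units.

Fix $v\in M_\mu$ and $i\in I$. The following holds for almost all $j\in G$. First,
$$D_jF_{ji}v=D_j(x_j\p_i)v-(q_j+1)D_iv\in M_{\mu-\ve_i}.$$
So $x_jD_j$ acts on this vector both as $q_j-1$ and as $q_j$, and the vector is zero. Multiplying by $x_j$ gives $q_jF_{ji}v=0$. Secondly,
$$F_{ij}v=(x_i\p_j)v-x_iD_jv\in D_jM_{\mu+\ve_i}+x_iD_jM_\mu.$$
Here $x_jD_j$ acts as $q_j$ on the left and as $q_j-1$ on the right. Thus $F_{ji}v=F_{ij}v=0$.

Taking commutators, we obtain $F_{ik}v=0$ for $i\ne k$, and $F_{ii}v=(\mu(x_j\p_j)-q_j)v$ for almost all $j\in G$. Two weights of $M$ agree on almost all $x_j\p_j$. Hence there is $\beta\in\C$ with $F_{ik}=\beta\delta_{ik}$ on $M$, and so on $T=AM$.

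The algebra $\cD$ acts on $T$ through $A$ and the $D_k$. For $X\in\g$, let $\tau(X)$ be the difference between the action of $X$ and the action of $X+\beta\dv X\in\cD$. Then $\tau(X)$ commutes with $A$, we have $[D_k,\tau(X)]=\tau([\p_k,X])$, and $\tau$ vanishes on $\g_{-1}\oplus\g_0$. Let $X$ be a root vector of positive degree, and assume that $\tau$ vanishes in lower degrees. Then $\tau(X)$ commutes with $\cD$, hence with $\h$. As it has nonzero weight, it is zero.

So $\tau=0$ and $T\cong T(P,\C_\beta)$ for some $P$. By Step 1 of the proof of Theorem \ref{pol}, $P$ is not polarized. By Lemma \ref{density}, $M=T$.
\end{proof}

\section{Classification of simple Harish-Chandra modules}

We first describe the admissible pairs in terms of finite dimensional reductive Lie algebras. The simple Harish-Chandra modules over those algebras are known from \cite{F,M2}.

\begin{lemma}\label{trans}
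Let $U$ be a simple Harish-Chandra module over a finitary general linear algebra, and let $i,j,k$ be distinct. If $\mu+\ve_i-\ve_j$ and $\mu+\ve_j-\ve_k$ are weights of $U$, then so is $\mu+\ve_i-\ve_k$.
\end{lemma}
\begin{proof}
By Lemma \ref{local} we may assume that the algebra is $\gl_n$. We use the structure theorem of \cite{F,DMP}, in the form given in \cite[\S3.1]{GS}. It states that $U$ is a quotient of a module parabolically induced from the outer tensor product of a finite dimensional simple module and a cuspidal one, and that the root vectors of the opposite nilradical act injectively. So $\supp U$ is, up to translation, a sum of weight sets of finite dimensional simple modules over diagonal blocks, and of rays $\Z_+\gamma$ for roots $\gamma$.

These sets are M-convex, and sums of M-convex sets are M-convex \cite[Chapter 4]{Mu}. This means the following: if $a,b\in\supp U$ and $a_r>b_r$, then $a-\ve_r+\ve_s\in\supp U$ for some $s$ with $a_s<b_s$. Take the two given weights as $a$ and $b$, and take $r=k$. Then necessarily $s=j$.
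\end{proof}

Let $P$ be polarized with finite dimensional $\h$-weight spaces. In types $W,S$, let $I_0$ be the set of $i$ such that $x_i$ has sign $0$. In types $H,K$, let $I_0$ be the set of $i$ such that the signs of $x_i,y_i$ are not $+,-$ in some order. This set is finite, since infinitely many pairs with two equal signs would give an infinite dimensional weight space.

For $i\notin I_0$ put $h_i=\pm x_i\p_i$ in types $W,S$ and $h_i=\pm\pi(x_iy_i)$ in types $H,K$, using the sign of $x_i$. For finite $J\supset I_0$ define
$$\ell_J(\gamma)=\sum_{i\notin J}\gamma(h_i),\qquad\gamma\in Q.$$
Let $Q(J)$ be the group generated by the weights of the variables of $\g(J)$. The function $\ell_J$ attains a minimum on $\supp P$. The sum $P_J$ of the corresponding weight spaces is the tensor factor of $P$ in those variables.

\begin{proposition}\label{adm}
The pair $(P,V)$ is admissible if and only if there are $\mu\in\supp V$ and finite sets $I_0\subset J_1\subset J_2\subset\cdots$ with union $I$ such that, for all $n$:
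\begin{itemize}
\item[(1)] $\ell_{J_n}$ attains its minimum on $\supp V$ at $\mu$;
\item[(2)] $P_{J_n}\otimes V_n$ has finite dimensional weight spaces, where $V_n=\bigoplus_{\gamma\in Q(J_n)}V_{\mu+\gamma}$.
\end{itemize}
In this case $V=\bigcup V_n$, and $V_n$ is a simple $\g(J_n)_0$-module for large $n$.
\end{proposition}
\begin{proof}
Assume (1) and (2). A given weight of $P\otimes V$ lies in $\supp P_{J_n}+\mu+Q(J_n)$ for large $n$. By (1), its weight space is then contained in $P_{J_n}\otimes V_n$. So the pair is admissible.

Conversely, let $(P,V)$ be admissible and take $\mu\in\supp V^\tp$. The algebra $\g^0$ is the direct sum of a finite dimensional reductive algebra, whose roots involve only indices in $I_0$, and at most two general linear algebras with roots $\eta_i-\eta_j$. Here $\eta_i=\pm\ve_{x_i}$ in types $W,S$, using the sign of $x_i$ for $P'$. In types $H,K$, $\eta_i$ is the weight of the variable of sign $+$ in the $i$-th pair. The module $V^\tp$ is an outer tensor product of simple modules over these summands.

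Write $i\to j$ if $\mu+\eta_i-\eta_j\in\supp V^\tp$. The weight of $\one$ plus $\eta_j$ is a weight of $P'$, so admissibility shows that each $i$ has finitely many successors. By Lemma \ref{trans} the relation is transitive. Hence $I$ is an increasing union of finite sets $J\supset I_0$ that are closed under it.

For such $J$, let $\gamma$ be a root of $\g_0$ with $\ell_J(\gamma)<0$. By \eqref{roots}, $\ell(\gamma)\le0$. If $\ell(\gamma)<0$, then $\mu+\gamma\notin\supp V$. If $\ell(\gamma)=0$, then $\gamma=\eta_i-\eta_j$ with $i\in J$ and $j\notin J$, and again $\mu+\gamma\notin\supp V$. The PBW theorem gives (1), and (2) is clear.

The part of $V$ where $\ell_{J_n}$ is minimal is a simple module over the direct sum of $\g(J_n)_0$ and general linear algebras on the other indices. So $V_n$ is a finite multiple of a simple $\g(J_n)_0$-module. For large $n$, the weight zero part of $U(\g(J_n)_0)$ acts irreducibly on $V_\mu$, and then $V_n$ is simple.
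\end{proof}

Thus $V$ is built from modules over finite dimensional reductive algebras by successive parabolic induction. We can now state the classification.

\begin{theorem}\label{main}
Let $\g$ be of type $W$, $S$, $H$ or $K$ and of infinite rank. The simple Harish-Chandra $\g$-modules are exactly the following:
\begin{itemize}
\item[(1)] the one dimensional modules;
\item[(2)] in types $W$ and $S$, the modules $T(P,\C_\beta)$, where $\beta\in\C$ and $P$ is not polarized;
\item[(3)] the modules $L(P,V)$, where $P$ is polarized and $(P,V)$ is a nondegenerate admissible pair, as described in Proposition \ref{adm}.
\end{itemize}
The three families are disjoint, and the modules in {\rm(2)} and {\rm(3)} determine their parameters. If $V$ is not exceptional, then $L(P,V)=T(P,V)$.
\end{theorem}
\begin{proof}
The modules in (2) are not polarized, since infinitely many $p_u$ lie outside $\{0,-1\}$. Everything else is contained in Theorems \ref{pol} and \ref{nonpol} and Lemmas \ref{simple} and \ref{density}.
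\end{proof}

\begin{remark}
In type $S$ of infinite rank, $Q$ embeds in $(\h\cap\g')^*$. So the simple Harish-Chandra modules over the divergence free algebra $\g'$ are the restrictions of those over $\g$, and the extension to $\g$ is unique up to a character. Hence Theorem \ref{main} classifies them too. In type $H$ the grading by $E$ is part of the hypothesis, and we make no claim about modules over $\g'$ alone.
\end{remark}

We finish with two examples, in which $I=\N$.

\textbf{Example 1.} Let $\g$ be of type $W$ and let $P=A$. Cut $\N$ into consecutive finite intervals $B_1,B_2,\dots$. For each $n$ choose a simple Harish-Chandra $\gl_{B_n}$-module $U_n$ and a vector $v_n$ that spans a weight space. Form the restricted tensor product $\bigotimes_n(U_n,v_n)$, induce it from the block upper triangular subalgebra, and let $V$ be the simple quotient. By Proposition \ref{adm}, $(A,V)$ is admissible. If $V$ is not the trivial module, then $L(A,V)$ is the submodule of $A\otimes V$ generated by $1\otimes V$. Intervals of length one allow an arbitrary highest weight in $\C^\N$. We may also take all $U_n$ to be cuspidal $\gl_2$-modules.

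\textbf{Example 2.} Let $\g$ be of type $H$ or $K$. Take $p_{x_i}=0$ and $p_{y_i}=-1$ for all $i$, with $p_z$ arbitrary in type $K$. Let $V$ be any simple $\g_0$-module generated by a weight vector that is killed by all $\pi(y_iy_j)$, and by $\pi(x_iy_j)$ for $i<j$. Then $(P(p),V)$ is admissible by Proposition \ref{adm}, applied with $J_n=\{1,\dots,n\}$. So $T(P(p),V)$ is a simple Harish-Chandra module whenever $V$ is not exceptional.

\end{document}
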